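# Crossing circles, braids, and taut foliations on branched covers of satellite knots

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A closed 3-manifold is *excellent* if it has a co-oriented taut foliation and a left-orderable fundamental group. Let P(K) be the satellite knot with pattern P and non-trivial companion K. Let Σₙ denote the n-fold cyclic branched cover, n ≥ 2.

### Previous results

Gordon and Lidman proved that Σₙ of a cable with winding number w is excellent, except possibly when n = w = 2 [GL, Theorem 1.3]. They also proved that Σ₂ of an untwisted Whitehead double is excellent [GL, Theorem 1.6]. They conjectured that Σₙ of every prime satellite knot is excellent for n ≫ 0 [GL, Conjecture 1.7]. The conjecture is now usually stated for all n ≥ 2.

After work of Boyer and Hu [BH], Boyer, Gordon and Hu proved the left-orderability half of the conjecture [BGH, §2.2]. They obtained a taut foliation in three cases:

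- K is fibred;
- P is braided and K is persistently foliar (see [DR] for such knots);
- P is braided and some prime factor of n does not divide the winding number.

They reduced the general case to their conjecture that the meridian of every non-trivial knot is *detected* by a taut foliation (defined in §2). They proved this for fibred knots, and Lyu proved it for (1,1)-knots [Ly].

### New results

The first theorem holds for every companion.

**Theorem A.** *Let K be any non-trivial knot and n ≥ 2. Then Σₙ(P(K)) is excellent in each of the following cases.*

1. *P is a closed braid on w ≥ 2 strands, and n does not divide w.*
2. *P is the closure of a braid word on w ≥ 3 strands in which σ₁ occurs with only one sign and σ_{w−1} occurs with only one sign. The two signs may differ.*
3. *P is an untwisted Whitehead pattern.*

Part (1) proves the original conjecture for all braided satellites, with the bound n > w. For a general companion, [BGH] left open infinitely many n for each braid, such as all powers of w. Parts (1) and (2) extend the cable theorem to all positive or homogeneous braids, with the same single exception n = w = 2. Part (3) extends the Whitehead theorem from n = 2 to all n.

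The other theorems allow every pattern. A *crossing circle* for K is an unknot η bounding a disc that K meets twice, with opposite signs. It is *essential* if it bounds no disc in the complement of K. Let K_m be obtained from K = K₀ by m full twists along the disc.

**Theorem B.** *Let η be an essential crossing circle for K. For all m ∈ ℤ with at most one exception, the meridian of K_m is detected and g(K_m) = max_j g(K_j) > 0. There is no exception if K is a band sum of a split two-component link and η encircles the band.*

**Theorem C.** *Suppose that one of the following holds.*

1. *K has unknotting number one.*
2. *More generally, twisting along some crossing circle lowers the genus of K.*
3. *K is a band sum of a split two-component link, and the circle around the band is essential.*

*Then the meridian of K is detected, and Σₙ(P(K)) is excellent for every prime satellite P(K) and every n ≥ 2. The same conclusions hold for at least one of any two distinct knots that differ by a crossing change.*

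For these companions, Theorem C removes the exception n = w = 2 from the cable theorem. We do not prove the full conjecture. In particular, that exceptional case remains open for arbitrary K.

All three theorems come from shearing a foliation along product rectangles. This is related to the use of product discs by Roberts [Ro] and Li–Roberts [LR]. Applying Gabai's Dehn filling theorem to a crossing circle is an idea we take from Scharlemann and Thompson [ST].

## 2. Conventions and quoted results

Manifolds are compact and oriented. Foliations are C⁰, co-oriented and transverse to the boundary. Their leaves may be assumed smooth [Ca]. *Taut* means that every leaf meets a closed transversal. The induced foliation ∂F of ∂M is oriented as the boundary of the leaves.

A taut foliation F *detects* a slope α on a boundary torus if ∂F has no Reeb annulus there and has a closed leaf of slope α.

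We use the standard theorems of Novikov, Rosenberg and Thurston. For a taut foliation, closed transversals are homotopically non-trivial, the manifold is irreducible or S²×S¹, and compact leaves are norm-minimizing. We also use the following results.

**(Q1)** [G1, Theorem 5.5; G3, Theorem 3.1] Let M be irreducible with incompressible torus boundary components. Every non-zero class in H₂(M,∂M) is represented by a union of leaves of a taut foliation with no Reeb annuli on ∂M. A knot exterior in S³ has a taut foliation which meets the boundary in longitudes and has a minimal genus Seifert surface as a leaf.

**(Q2)** [G2, Theorem 1.8 and its proof] Let E be irreducible with incompressible torus boundary components, and let T be one of them. Let S be a connected, non-separating, norm-minimizing surface with one boundary circle, disjoint from T. Assume the following atoroidality condition.

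> If a closed connected surface T′ cobounds with T a submanifold Z ⊂ E∖S, and both H₁(T) and H₁(T′) inject into H₁(Z), then T′ is parallel to T.

Then, for all slopes α on T with at most one exception, the filling E(α) has a taut foliation which has S as a leaf and is transverse to the core of the filling. This foliation is built from a sutured hierarchy as in [G1], so it has no Reeb annuli on ∂E(α).

**(Q3)** (Roussarie–Thurston [Th, Theorem 4]; see [GY] for the regularity.) Let Q be a connected, properly embedded, incompressible surface whose boundary is non-empty and transverse to a taut foliation. Then Q can be isotoped, keeping its boundary transverse, so that its only tangencies are saddles.

**(Q4)** [BGH, §2.2 and Theorem 7.6] Cyclic branched covers of prime satellite knots have left-orderable fundamental groups. Suppose a closed irreducible manifold is cut along disjoint essential tori, and the pieces have taut foliations detecting the same slope on the two sides of each torus. Then the manifold has a taut foliation.

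Finally, let X be the exterior of K, with meridian μ and longitude λ. Let w be the winding number of P and put d = gcd(n,w). Then

Σₙ(P(K)) = W ∪ X̃₁ ∪ … ∪ X̃_d.  (∗)

Here W is the n-fold cyclic branched cover of the pattern solid torus, and each X̃_j is the (n/d)-fold cyclic cover of X.

## 3. Shearing along strips

Let F be a foliation of M.

A *strip* is a tamely embedded rectangle [0,1]×J, with J a compact interval, that meets ∂M exactly in {0,1}×J. Each [0,1]×{t} must lie in a leaf, and each {x}×J must be positively transverse. We call {0}×J the *source edge* and {1}×J the *target edge*.

A *channel* is an annulus [0,1]×ℝ/ℤ in ∂M on which ∂F consists of the arcs [0,1]×{h}, co-oriented by increasing *height* h. The words "before" and "after" refer to the orientation of these arcs.

A *staircase* is a family of k ≥ 1 disjoint transverse arcs in the interior of a channel, whose lifts to [0,1]×ℝ can be listed as e_i (i ∈ ℤ) so that:

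- e_{i+k} is e_i translated up by 1;
- e_i covers exactly the heights [t_i − ε, t_{i+1} + ε], where t_{i+1} − t_i > 2ε > 0;
- at their common heights, either e_{i+1} lies after e_i for all i, or e_{i+1} lies before e_i for all i.

The staircase is *positive* in the first case and *negative* in the second. A *thickened staircase* is obtained by replacing each arc by one or more adjacent parallel copies.

**Proposition 3.1.** *Let F be a taut foliation of a connected manifold M with boundary tori T₁,…,T_d. Let α_j be a slope on T_j, and suppose ∂F has a closed leaf on T_j of a different slope.*

*Suppose we are given finitely many disjoint strips whose edges lie in the interiors of disjoint channels, the channels on T_j having slope α_j. Assume each channel contains only source edges or only target edges, and that the following hold.*

1. *Each T_j has exactly one source channel, and the edges in it form a staircase. Give each strip the sign of its source staircase.*
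2. *In each target channel, either the edges miss some height, or they form a thickened staircase with the same sign as all their strips.*
3. *The union of ∂M and the strips is connected.*

*Then M has a taut foliation F′ that detects every α_j. Moreover, ∂F′ contains an annulus of closed leaves on each T_j.*

*Proof.* **The construction.** Consider a strip with source edge e_i, and parametrize J = [t_i − ε, t_{i+1} + ε] by height on that edge. Choose an increasing homeomorphism f of J such that

f(t) ≥ t for all t, and f(t_i + u) = t_{i+1} + u for |u| ≤ ε/2.

Thicken the strip to a thin box [0,1]×[−1,1]×J, with coordinates (x,y,t), in which the leaves are horizontal. Choose the boxes to be disjoint and to meet ∂M inside the channels. Let f_y interpolate linearly from f_{−1} = id to f₁ = f. Replace the horizontal plaques by the plaques

{(x, y, f_y(t)) : x ∈ [0,1], y ∈ [−1,1]}, t ∈ J.

Doing this in every box gives a foliation F′.

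If the strip is positive, choose y to increase along ∂F at the source edge. The boundary of a plaque runs in opposite y-directions at x = 0 and x = 1. So a leaf of ∂F′, traversed forwards, is moved up by f at the source edge and down by f⁻¹ at the target edge.

If the strip is negative, choose the opposite y-direction. The same description then holds for leaves traversed backwards. We describe the positive case below; in the negative case one traverses the leaves backwards.

**Source channels.** Start between e_{i−1} and e_i at height t_i + u, with |u| ≤ ε/2. The leaf meets e_i and emerges between e_i and e_{i+1} at height t_{i+1} + u. After k steps it closes up, having gone once around the channel. This gives an annulus of closed leaves of slope α_j.

Height is non-decreasing along every leaf in this channel. Hence all closed leaves contained in it are coherently oriented.

**Target channels.** We claim that some leaf of ∂F′ crosses each target channel from one side to the other. This is clear if the edges miss a height.

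Otherwise, use the notation e_i, t_i for the target staircase, and enter at a height h ∈ (t_i + ε, t_{i+1} − ε). The leaf passes the copies of e_i and is moved down, staying at heights in (t_i − ε, h]. The only other edges at these heights are the copies of e_{i−1}, and they lie before the copies of e_i. So the leaf exits on the other side.

**There are no Reeb annuli.** Let γ be a closed leaf of ∂F′ on T_j. It is essential and does not cross the closed leaves already found, so it has slope α_j.

The boundary circles of the channels are closed transversals of slope α_j. All intersections of γ with such a circle have the same sign, so there are none. The leaf γ cannot lie outside the channels, since it would then be a leaf of ∂F crossing a closed leaf of another slope. It cannot lie in a target channel, by the claim.

Thus every closed leaf on T_j lies in the source channel, and they are coherently oriented. The two boundary leaves of a Reeb annulus in an oriented foliation are oppositely oriented. So there is no Reeb annulus.

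**Tautness.** Call a path *positive* if it is a concatenation of leafwise and positively transverse segments. By Novikov's standard argument, a foliation of a connected manifold is taut if and only if any point can be joined to any other by a positive path.

Given p ∈ M, take an F-positive path from p to ∂M. Stop it when it first meets a box or ∂M. This initial part is F′-positive, and every F′-plaque in a box meets ∂M. So there is an F′-positive path from p to ∂M. In the same way there is one from ∂M to p.

On each T_j the foliation ∂F′ is a suspension, so any two points of T_j are joined by a positive path. The plaques in the boxes connect the different tori, by (3). Hence F′ is taut. ∎

## 4. Proof of Theorem A

**Lemma 4.1.** *Suppose W in (∗) has a foliation as in the conclusion of Proposition 3.1, where the α_j are the lifts of λ. Then Σₙ(P(K)) is excellent.*

*Proof.* Lift the foliation of X in (Q1) to X̃_j. It has a compact leaf S of positive genus with one boundary circle. Thicken this leaf to S×I. The boundary outside ∂S×I is an annulus foliated by circles.

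Isotope the gluing map so that it matches this annulus with the annulus of closed leaves on T_j. Choose the co-orientation on X̃_j to agree with that on W. The foliation of W then induces on ∂S×I the suspension of an orientation-preserving homeomorphism of I.

Every such homeomorphism is a commutator [Li, §3]. Since S has positive genus, the suspension extends to a foliation of S×I transverse to the I-fibres. The resulting foliations of the pieces are taut and match, so their union is taut.

It follows that Σₙ(P(K)) is prime, and hence that P(K) is prime [GL, §1]. Left-orderability now follows from (Q4). ∎

### Braided patterns

Write the pattern solid torus as D×ℝ/ℤ, where D ⊂ ℂ is the unit disc and λ = {−1}×ℝ/ℤ. Then W fibres over the circle, with fibres the branched covers of the discs. Let F be this fibration. Its boundary leaves are lifts of μ.

By Dehornoy's theorem [De], every braid has a word in which σ₁ and σ₁⁻¹ do not both occur. Use such a word in case (1), and the given word in case (2). Every generator occurs, because P is connected.

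Realize the word by moving points in D whose real parts are distinct, except at one time for each letter, when exactly two agree. Let t_i (i ∈ ℤ, t_{i+k} = t_i + 1) be the times of the letters σ₁^{±1}. These are the times when the two leftmost points change order.

Let z_i(t) be the strand that is leftmost for t_i < t < t_{i+1}. For t ∈ [t_i − ε, t_{i+1} + ε], let r_i(t) be the straight segment from −1 to z_i(t). For small ε it meets no other strand.

For t near t_i, the segments r_{i−1}(t) and r_i(t) meet only at −1. The side of r_{i−1} on which r_i lies is determined by the sign of the letter, so it is the same for all i. Slide the endpoints slightly along ∂D to separate the segments. They now sweep out disjoint rectangles R_i. The outer edges of these rectangles form a staircase in a channel A around λ.

Since λ has linking number zero with P(K), the channel A lifts to n disjoint channels A₀,…,A_{n−1}, indexed by the deck group. A loop around ∂D acts on the indices by adding w. Hence A_j and A_l lie on the same torus exactly when j ≡ l mod d.

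Each R_i lifts to n rectangles R_i^j, with outer edges in A_j. They share one edge, on the branch locus. For j ≠ l, the union R_i^j ∪ R_i^l is a strip from A_j to A_l.

Fix a target index l and a set of source indices j ≠ l. In each fibre, the corresponding strips are paths in an n-pronged star that share their last prong. So a small fibre-preserving perturbation makes them disjoint, running parallel along R_i^l. Each source channel then contains a staircase, and A_l contains a thickened staircase. All have the same sign, since all come from the staircase in A.

*Case (1).* Here d < n. Take sources A₀,…,A_{d−1} and target A_d. There is one source on each torus, and all strips end on the same torus. Proposition 3.1 and Lemma 4.1 apply.

*Case (2).* By case (1) we may assume d = n. Take sources A₁,…,A_{n−1} and target A₀.

Now repeat the construction using the point +1, the rightmost strand and the letters σ_{w−1}^{±1}. This gives channels B_j, which we index so that B_j and A_j lie on the same torus. For this second family take the single source B₀ and the target B₁.

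Since w ≥ 3, the smallest real part of a strand is always strictly less than the largest. So for small ε the two families are disjoint. Again there is one source on each torus, and the first family connects all the tori. Proposition 3.1 and Lemma 4.1 apply.

### Whitehead patterns

By [GL, §5], W is the exterior of an n-component chain link Lₙ, and the lifts of λ are its meridians. Up to mirror image, Lₙ is the pretzel link with n columns (2,…,2). We recall a fibration of Lₙ; compare [Le]. Foliations on bundles of this kind are also studied in [Sa].

The rational tangle identity 1/2 = −1/2 + 1 rewrites Lₙ as the pretzel link

(2, 2, −2, 1, …, −2, 1),

with n − 2 pairs (−2, 1). Let Σ be the checkerboard surface made from the 2n − 2 regions between consecutive columns, with a half-twisted band at each crossing.

Remove one band from each of the n columns ±2. This deplumbs n disjoint Hopf bands H₁,…,Hₙ. What remains is an unknotted annulus with 2 − (n−2) + (n−2) = 2 half twists, that is, a Hopf band H₀.

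So Σ is a fibre surface. Its monodromy is h = τ₁⋯τₙτ₀, where τ_i is a left or right Dehn twist about the core of H_i. Let F be the fibration of W. Since h fixes ∂Σ, the circles {point}×S¹ in ∂W are meridians of Lₙ.

Let a_i ⊂ H_i be the co-core of the i-th removed band. It joins consecutive components C_i and C_{i+1} of Lₙ, with indices mod n. It crosses the core of H_i once and misses the other cores. Therefore h(a_i) = τ_i(a_i) ⊂ H_i.

The arcs a_i and τ_i(a_i) become disjoint when both endpoints of τ_i(a_i) are slid slightly in the same direction along the oriented boundary ∂Σ. The direction depends on the sign of the twist.

In the mapping torus, a_i×[0,1] has bottom a_i and top h(a_i). Separate these by the slide just described, and extend the rectangle slightly past both ends. The result is a strip whose two edges are staircases with k = 1 and the same sign. These n strips are disjoint, and their edges lie in disjoint meridional channels.

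Take the edge on C_i as the source of the i-th strip. Each torus has one source, and the strips connect the tori cyclically. Proposition 3.1 and Lemma 4.1 complete the proof of Theorem A. ∎

## 5. A pair of pants produces a strip

**Lemma 5.1.** *Let F be a taut foliation of a knot exterior X, with a Seifert surface S as a leaf. Let Q ⊂ X be an embedded pair of pants that meets ∂X in two meridional boundary circles. Suppose that:*

- *the third boundary circle of Q is disjoint from S;*
- *all three boundary circles are transverse to F;*
- *Q is transverse to F except at one saddle s, which is not on S.*

*Then the meridian is detected.*

*Proof.* Let G be the oriented singular foliation induced on Q. Each of the two meridians is transverse to F, so it meets ∂S exactly once. The compact 1-manifold S ∩ Q therefore contains an arc joining them. Name the meridians μ₊ and μ₋ so that G enters Q along μ₊ and leaves along μ₋. Choose disjoint channels A₊ and A₋ around them.

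**Step 1: a band of arcs.** Let B be a maximal open band of leaves of G running from μ₊ to μ₋. Put I_± = B ∩ μ_±. Neither I_± is a whole circle, since otherwise B would be an annulus that is open and closed in Q.

Consider a leaf in the closure of B that starts on μ₊ or at s. We claim that it ends on μ₋ or at s. By Poincaré–Bendixson, it could otherwise only end on the third boundary circle, or spiral towards a closed leaf or a cycle of separatrices. Each of these behaviours persists for nearby leaves, so none occurs in the closure of B. The corresponding statement holds with time reversed.

Thus each endpoint of I₊ starts an incoming separatrix of s, and each endpoint of I₋ ends an outgoing one.

Suppose both I₊ and I₋ had two distinct endpoints. Close up the two incoming separatrices along μ₊, and the two outgoing ones along μ₋. The resulting closed curves cross exactly once, at s. This is impossible in a planar surface.

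So, after reversing G and exchanging μ₊ and μ₋ if necessary, I₊ is μ₊ minus one point. Let u be the separatrix from that point. The leaves on the two sides of u lie in B and go on to follow the two outgoing separatrices v and v′. At most one of v, v′ can return to s, so there are two cases.

- **(a)** Both v and v′ end on μ₋. Then I₋ has two distinct endpoints. The two ends of B limit on the paths uv and uv′.
- **(b)** One of them, say v, ends on μ₋, and the other is a loop c at s. The two ends of B limit on the paths uv and ucv.

**Step 2: an embedded strip.** The two limit paths lie in the leaf L of F through s. The four separatrices alternate between incoming and outgoing in L, as they do in Q. So the paths touch but do not cross. Rounding their corners and separating their common segments gives disjoint embedded arcs in L.

One end of B approaches L from below and the other from above. The separation therefore extends to a small leaf-preserving perturbation of the two ends of B that creates no intersections.

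We obtain a strip R whose top and bottom are disjoint arcs in L. Its source edge lies in A₊ and covers exactly one full period of heights. Its target edge lies in A₋ and covers the heights of the closure of I₋.

In case (a), extend R slightly past its top and bottom. The source edge becomes a staircase with k = 1, and the target edge still misses a height. Proposition 3.1 applies, with ∂S as the closed leaf of a different slope.

**Step 3: case (b).** The loop c does not bound a disc in Q, since such a disc would contain another singularity. So c is homotopic to a boundary circle of Q, which is a closed transversal. Hence c is non-trivial in π₁(X), and therefore in π₁(L).

Since L has boundary, π₁(L) is a countable free group. It therefore acts faithfully on [0,1], preserving orientation. Blow up L to L×[0,1] (Denjoy blow-up; see [G4]) and foliate this interval bundle using the action. The new foliation is taut and still has S as a leaf. The channels remain channels. The strip R becomes a strip containing the full interval bundles over its top and bottom arcs.

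The height in A₊ at which these two arcs begin becomes an interval J₊. The height in A₋ at which they end becomes an interval J₋. Transport along the two arcs gives increasing homeomorphisms

ρ_top, ρ_bot : J₊ → J₋.

They differ by the holonomy around c, so they are not equal. After conjugating the action by a reflection of [0,1] if necessary, there is t ∈ int J₊ with ρ_top(t) < ρ_bot(t). For small ε we then have

ρ_top(t + ε) < ρ_bot(t − ε).

Trim the strip so that its source edge starts at t − ε and ends at t + ε one period later. The source edge is now a staircase with k = 1. The target edge misses the heights between ρ_top(t + ε) and ρ_bot(t − ε). Proposition 3.1 applies again. ∎

## 6. Proof of Theorem B

Let V₀ be the solid torus exterior of η. Since η is essential, K has winding number 0 and wrapping number 2 in V₀. We use Schubert's theorem that wrapping numbers of nested solid tori multiply [Sch].

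**Step 1: the hypotheses of (Q2).** Consider solid tori V ⊂ V₀ that contain K and have wrapping number one in V₀, allowing V = V₀. In each of them K has winding number 0 and wrapping number 2. Also ∂V is incompressible in V₀∖K.

By Haken finiteness, choose V so that every smaller such solid torus has boundary parallel to T = ∂V. Put E = V∖int N(K). This manifold is irreducible and has incompressible boundary.

Let S be a Seifert surface for K of least genus among those in V. Its genus is positive, because K does not lie in a ball in V. It is norm-minimizing in E. Indeed, in a norm-minimizing representative of its class one can tube away oppositely oriented boundary circles and discard closed components, obtaining a Seifert surface in V.

Let T′ and Z be as in the atoroidality condition. The kernel of H₁(∂Z) → H₁(Z) has half the rank of H₁(∂Z) and meets H₁(T) and H₁(T′) trivially. Hence T′ is a torus. Let V′ be the closure of V∖Z; it contains K.

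The map H₁(V′) → H₁(V) is non-zero. Otherwise a meridian disc of V would meet T′ in a null-homologous cycle, and the meridian of V would be null-homologous in Z. So V′ does not lie in a ball in V. Since T′ is compressible in V, it follows that V′ is a solid torus.

As V′ has non-zero winding number in V, the knot K has winding number zero in V′. Its wrapping number in V′ is therefore even. Multiplicativity now forces V′ to have wrapping number one in V. By the choice of V, the torus T′ is parallel to T. Thus (Q2) applies.

**Step 2: foliating the exterior of K_m.** Let φ_m be the m-fold meridional twist of V₀, so that K_m = φ_m(K). The exterior X_m of K_m is the union of a copy of E and the exterior Y_m of the solid torus φ_m(V) ⊂ S³.

Let α_m be the slope on T that is identified with the longitude of Y_m. Since V has winding number one in V₀, the slope α_m differs from α₀ by ±m meridians of V. So the α_m are distinct, and none is the meridian of V.

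Suppose α_m is not the exceptional slope of (Q2). Remove a neighbourhood of the transverse core from E(α_m). This gives a taut foliation of E that has S as a leaf, meets T in circles of slope α_m, and has no Reeb annuli on ∂N(K).

Glue it to a foliation of Y_m that meets the boundary in longitudes. Use (Q1), or meridian discs if Y_m is a solid torus. We obtain a taut foliation of X_m with S as a leaf. Hence g(K_m) = g(S) > 0. For every j, the surface φ_j(S) shows that g(K_j) ≤ g(S).

**Step 3: detecting the meridian.** Take a meridian disc of V that meets K twice, and let Q be its intersection with E. This is a pair of pants.

On ∂N(K) the foliation is a suspension with closed leaf ∂S, so the two meridional boundary circles of Q can be made transverse. The third circle can be made transverse on T, since its slope is not α_m. It is disjoint from S.

Every essential simple closed curve in Q is parallel to one of these closed transversals, so Q is incompressible. By (Q3), we may assume that Q has only saddle tangencies. Since χ(Q) = −1, there is exactly one. A small perturbation moves it off the compact leaf S. Lemma 5.1 shows that the meridian of K_m is detected.

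**Step 4: band sums.** Suppose K is a band sum of a split link L₁ ⊔ L₂, and η encircles the band. Filling V₀ along its meridian gives S¹×S². The core of V meets a sphere {point}×S² once. By the light bulb trick, the exterior of V in S¹×S² is a solid torus with the same meridian as V. So the exterior of K in S¹×S² is the filling of E along the meridian of V.

Cut this manifold along the annulus obtained by capping off the twice-punctured crossing disc. The result is the exterior of L₁ ⊔ L₂, with one copy of the annulus on each boundary torus. A splitting sphere separates the two copies, so it becomes non-separating after regluing.

This filling is therefore reducible and has no taut foliation. Thus the exceptional slope of (Q2) is the meridian of V, and no α_m is exceptional. ∎

## 7. Proof of Theorem C

Twisting along an inessential crossing circle does not change the knot. In case (2) the circle is therefore essential, and some K_j has smaller genus than K₀. That j is the exception in Theorem B, so the meridian of K₀ is detected. Case (1) is a special case of (2). Case (3) is the last statement of Theorem B. Two distinct knots that differ by a crossing change belong to one twist family along an essential circle, so at most one of them is exceptional.

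The passage to branched covers is the argument of [BGH]. Suppose the meridian of K is detected and P(K) is prime. Then Σₙ(P(K)) is irreducible and the tori in (∗) are incompressible [GL, §1].

Pulling back the detecting foliation shows that the lift of μ is detected in each X̃_j. The preimage in W of a meridian disc of the pattern solid torus meets each boundary torus in one lift of μ. By (Q1), applied to its homology class, W has a taut foliation detecting all these slopes. By (Q4), Σₙ(P(K)) is excellent. ∎
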